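\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\mclp}{\textnormal{\textsc{mCLP}}}
\newcommand{\cperm}{\textnormal{\textsc{Common Permutation}}}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\val}{val}

\title{Tight Bounds for Monotone Clustered Level Planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Monotone Clustered Level Planarity} (\mclp) asks for a level-planar drawing in which all clusters can be made connected by adding $y$-monotone edges. Fink, Pfretzschner, Rutter, and Sieper proved that it is fixed-parameter tractable in the vertex cover number plus the number of clusters, and asked whether the vertex cover number alone suffices.

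We show that it does not: \mclp{} is NP-complete already for vertex cover number~$1$. We also strengthen their algorithmic result to a running time of $2^{O(k\log k)}\cdot n$, where $k$ is the vertex cover number plus the number of \emph{disconnected} clusters. This dependence on $k$ is optimal under the Exponential Time Hypothesis, even for vertex cover number~$1$.
\end{abstract}

\section{Introduction}

Constrained planarity problems ask for crossing-free drawings that also display some structure on the vertices. A hierarchy and a grouping are two standard examples. Each can be handled in polynomial time on its own. This paper determines how hard a natural combination of the two is on graphs with a small vertex cover.

\paragraph{Level Planarity.}
A \emph{level graph} is a graph $G=(V,E)$ with a map $\ell\colon V\to\mathbb N$ that takes different values on adjacent vertices. In a \emph{level-planar drawing}, each vertex $v$ lies at height $\ell(v)$, the edges are strictly $y$-monotone, and no two edges cross. Its existence can be tested in linear time~\cite{JLM}.

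\paragraph{Clustered Planarity.}
A \emph{flat clustering} $T$ assigns a cluster $T(v)$ to each vertex; we write $|T|$ for the number of clusters. A graph is clustered planar if it has a planar drawing to which \emph{augmentation edges} can be added without crossings, so that each cluster becomes connected and no cycle within a cluster encloses a vertex of another cluster~\cite{CW}. Fulek and T\'oth~\cite{FT} gave the first polynomial-time test, and Bl\"asius, Fink, and Rutter~\cite{BFR} gave a quadratic one.

\paragraph{Monotone Clustered Level Planarity.}
Levels and clusters were first combined under the requirement that clusters be convex~\cite{FB,ADDFR}. Fink, Pfretzschner, Rutter, and Sieper~\cite{F24} instead require a level-planar drawing with an augmentation as above whose edges are $y$-monotone or horizontal. They proved that the resulting problem \mclp{} is NP-complete. In~\cite{F26} they showed that it remains so on forests with components of bounded size, and that it is fixed-parameter tractable (FPT) in $\vc(G)+|T|$, where $\vc(G)$ is the vertex cover number. Their algorithm enumerates embedded graphs that contain a core of size $O(\vc(G)^3|T|^2)$; no explicit running time is stated. Their main open question is whether $|T|$ can be dropped from the parameter. For the related problem \textsc{Constrained Level Planarity}, the vertex cover number does suffice~\cite{KS}.

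\paragraph{Contributions and Structure.}
In Section~\ref{sec:hard} we answer this question negatively. We show that \mclp{} is NP-complete when $G$ is a star together with isolated vertices (Theorem~\ref{thm:hard}). Edgeless graphs are always yes-instances, so $\vc(G)=1$ is the exact threshold. Under the Exponential Time Hypothesis (ETH), the same reduction excludes running time $2^{o(|T|\log|T|)}n^{O(1)}$.

In Section~\ref{sec:alg} we give a matching algorithm. Let $t\le|T|$ be the number of clusters that induce a disconnected subgraph of $G$, and let $k=\vc(G)+t+2$. We solve \mclp{} in time $2^{O(k\log k)}\cdot n$ (Theorem~\ref{thm:alg}). This improves the main theorem of~\cite{F26} in two ways: the parameter is smaller, and the dependence on it is optimal under ETH.

The algorithm follows the plan of~\cite{F26}: shrink a hypothetical solution, guess a blueprint, and realize it by dynamic programming. The core, the reinsertion of low-degree vertices, wedges and blockers, and the rerouting of spirals are adapted from there, but we prove everything we need. Two things are new. First, we reduce the blueprint to $O(k)$ vertices, joined by paths that may still turn $O(k^3)$ times. Second, we do not guess these paths. We construct them in a sweep whose states have descriptions of $O(k\log k)$ bits, in the spirit of normal coordinates for curves~\cite{SSS}.

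\section{Preliminaries}

Let $\mathcal I=(G,\ell,T)$ be an instance with $n$ vertices and edges in total. For the running time we assume that levels and clusters are numbered from $[n]=\{1,\dots,n\}$. In constructions we allow negative levels, which can be shifted.

A \emph{drawing} is a level-planar drawing of $G$, or of an induced subgraph, together with augmentation edges and without crossings. The edges of $G$ are called \emph{real}. An augmentation edge joins two vertices of one cluster and is strictly $y$-monotone or horizontal. For a drawing $\Gamma$ and a cluster $\mu$, let $\Gamma_\mu$ be the subgraph of $\Gamma$ induced by $\mu$. A \emph{solution} is a drawing of $G$ in which every $\Gamma_\mu$ is connected and no cycle of $\Gamma_\mu$ encloses a vertex outside $\mu$. All curves are polygonal. We use three elementary facts.

\begin{proposition}\label{prop:alt}
Let $\alpha<0<\beta$ and let $o$ be a point at height $0$. There are no four simple curves that start at $o$, are otherwise disjoint, stay in the strip $\alpha\le y\le\beta$, and end, in their cyclic order around $o$, alternately at heights $\beta$ and $\alpha$.
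\end{proposition}
\begin{proof}
Join the two upper ends above the strip and the two lower ends below it. The two resulting closed curves cross at $o$ and meet nowhere else, which is impossible.
\end{proof}

In a loopless plane multigraph, a \emph{bundle} is a maximal sequence of parallel edges in which any two consecutive edges enclose a bounded region without vertices and edges.

\begin{proposition}\label{prop:bundle}
A loopless plane multigraph with $N$ vertices has at most $3N$ bundles.
\end{proposition}
\begin{proof}
Keep one edge of each bundle and add edges to make the graph connected. Now every bounded face has length at least $3$, and Euler's formula applies.
\end{proof}

Consider a non-crossing partial matching of $[N]$, whose pairs we call \emph{arcs}. An arc $(i,i+1)$ is \emph{short}. A \emph{rainbow} is a set of arcs of the form $\{(i+j,i'-j): 0\le j<r\}$.

\begin{proposition}\label{prop:rainbow}
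A non-crossing partial matching with $u$ unmatched points and $s$ short arcs is the disjoint union of at most $2(u+s)$ rainbows.
\end{proposition}
\begin{proof}
Nesting defines a forest on the arcs and unmatched points, with $u+s$ leaves. The innermost arc of a maximal rainbow is a leaf, or has at least two children, or has an unmatched point as its only child. There are at most $s$, $u+s$, and $u$ such arcs, respectively.
\end{proof}

\section{Hardness of \mclp{} for Vertex Cover Number One}\label{sec:hard}

An instance of \cperm{} consists of an alphabet $\Sigma$ and words $w_1,\dots,w_d$ over $\Sigma$. The question is whether some permutation of $\Sigma$ is a subsequence of every $w_j$. Dvorsk\'y~\cite{Dv} showed that this is NP-complete for $d=2$.

We represent each letter by a cluster that hangs from the center of a star. Additional clusters force all letters to zigzag side by side. Their $j$-th turns then spell a subsequence of $w_j$.

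\begin{lemma}\label{lem:red}
Let $(\Sigma,w_1,\dots,w_d)$ be an instance of \cperm{} with $d\ge2$ in which every letter occurs in $w_1$. In polynomial time we can construct an equivalent instance of \mclp{} with $|\Sigma|+d+4$ clusters whose graph is a star together with isolated vertices.
\end{lemma}
\begin{proof}
\emph{Construction.} Let $\Sigma=[s]$. The clusters are $\{o\}$ with $\ell(o)=0$, two \emph{walls} $A$ and $B$, the \emph{guards} $g_0,\dots,g_d$, and the \emph{letters} $1,\dots,s$. We define words $W_1,\dots,W_{d+2s}$ whose symbols are clusters.
\begin{itemize}
\item For $j\le d$, the word $W_j$ consists of the guards $g_i$ with odd $i>j$ in increasing order of $i$, followed by $w_j$, followed by the guards $g_i$ with even $i>j$ in decreasing order of $i$.
\item For $c\in[s]$, let $W_{d+2c-1}=W_{d+2c}=z_c^{\,s}\,c\,z_c^{\,s}$, where $z_c$ is the word $c+1,\dots,s$.
\end{itemize}
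Put $\beta_{-1}=0$, $\beta_0=-2$, and $\beta_j=\beta_{j-2}+(-1)^{j+1}(|W_j|+1)$ for $j\in[d+2s]$. Let $\Lambda$ be an integer larger than all $|\beta_j|$. \emph{Block $j$} consists of the levels strictly between $\beta_{j-2}$ and $\beta_j$. Thus odd blocks lie above $o$, even blocks lie below $o$, and later blocks lie farther out. We put one vertex on each level of block $j$, so that their clusters spell $W_j$ from top to bottom. We add further vertices on the following levels:
\[
\begin{array}{c|c|c|c|c|c}
\text{cluster}&A&B&g_0&g_1&g_j\ (2\le j\le d)\\\hline
\text{levels}&-1,\ \Lambda&-\Lambda&\Lambda,\ -1&\beta_1,\ \beta_0,\ \Lambda&\beta_j,\ \beta_{j-1}
\end{array}
\]
The vertex $o$ is adjacent to the vertex of $A$ on level $-1$, to the vertex of $B$, and, in each guard and each letter, to the lowest vertex above $o$. There are no other edges.

\medskip\noindent\emph{From a permutation to a solution.} Let $\pi$ be a common permutation. Place $o$ at the origin, draw the edge to $B$ vertically, and draw $A$ to the left of $o$. Every guard and every letter is drawn as a polyline that starts at $o$ and has its $j$-th corner in \emph{column} $j$, that is, at $x$-coordinate $j$. The corners are vertices, chosen as follows.
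\begin{itemize}
\item The guards $g_0$ and $g_1$ visit their vertices in the order of the table.
\item For $i\ge2$, the guard $g_i$ visits its vertices in blocks $1,\dots,i-1$ and then those on levels $\beta_i$ and $\beta_{i-1}$.
\item The letter $c$ visits one vertex in each of the blocks $1,\dots,d+2c$. In each block we choose these vertices so that they follow the order $\pi$ from top to bottom. This is possible for $j\le d$ by the choice of $\pi$, and for $j>d$ by the form of $W_j$.
\end{itemize}
In every column, the polylines that reach it appear from top to bottom in the order
\[
g_0,\ g_1,\ g_3,\ g_5,\ \dots,\ \pi,\ \dots,\ g_4,\ g_2 .
\]
Indeed, the only corners of column $j$ outside block $j$ belong to $g_0$, $g_1$, $g_{j-1}$, and $g_j$. The guards $g_{j-1}$ and $g_j$ lie on the levels $\beta_{j-2}$ and $\beta_j$ that bound the block, with the guard of odd index on top. Hence no two polylines cross.

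The last segment of a letter joins its highest and its lowest vertex. We place all its unused vertices on this segment, except that the neighbor of $o$, if unused, is placed on the first segment. Every cluster is now a path, so we have a solution.

\medskip\noindent\emph{From a solution to a permutation.} The edges to $A$ and $B$ are the only edges that leave $o$ downwards. Going around $o$ in the appropriate direction, we therefore meet $A$, then all guards and letters in some order $\prec$, and then $B$.

A \emph{route} of a cluster $c$ is a simple curve in the drawing that starts with (a part of) the edge from $o$ to $c$ and continues within $\Gamma_c$. A \emph{window} is an interval $[\alpha,\beta]$ with $-\Lambda\le\alpha\le-1$ and $1\le\beta\le\Lambda$. The cluster $c$ \emph{rises} (\emph{falls}) in this window if one of its routes stays in $\alpha\le y\le\beta$ and ends at height $\beta$ (at height $\alpha$). In every window, $A$ rises and $B$ falls. Proposition~\ref{prop:alt} thus gives:
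\begin{equation}\label{eq:order}
\text{if $c\prec c'$, then there is no window in which $c$ falls and $c'$ rises.}
\end{equation}
We record a consequence. Let $j\in[d]$. Suppose that a route of $c$ ends when it first reaches $\beta_{j-1}$, and that it has visited the other side of level $0$ before. Let $m_j(c)$ be its maximum height if $j$ is odd and its minimum height if $j$ is even. This is the level of a vertex of $c$. For any such routes of $c$ and $c'$,
\begin{equation}\label{eq:mono}
c\prec c'\quad\Longrightarrow\quad m_j(c)>m_j(c').
\end{equation}
Otherwise $c$ falls and $c'$ rises in $[\beta_{j-1},m_j(c)]$ if $j$ is odd, and in $[m_j(c'),\beta_{j-1}]$ if $j$ is even.

Let $I_j$ be the window with ends $\beta_{j-1}$ and $\beta_j$. In $[-1,\Lambda]$, the guard $g_0$ both rises and falls, and $g_1$ falls. By~\eqref{eq:order} we get $g_0\prec g_1$, and consequently $g_1$ does not rise in $[-1,\Lambda]$. So the path from $o$ to the top vertex of $g_1$ visits the levels $\beta_1,\beta_0,\Lambda$ in this order. Hence $g_1$ falls in $I_1$ and rises in $[\beta_0,\Lambda]$.

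Let $c$ be a letter or one of $g_2,\dots,g_d$. It has a vertex below $\beta_0$, so it falls in $[\beta_0,\Lambda]$. Therefore $g_1\prec c$, and so $c$ does not rise in $I_1$. It follows that $m_1(c)$ lies in block~$1$. By~\eqref{eq:mono} and the form of $W_1$, all guards of odd index precede all letters, and all guards of even index $j\ge2$ follow all letters.

For $j\ge2$, the guard $g_j$ lies within $I_j$ and has a vertex at both ends of $I_j$, so it both rises and falls in $I_j$. By~\eqref{eq:order}, no letter rises in $I_j$ for odd $j\in[d]$, and no letter falls in $I_j$ for even $j\in[d]$. In other words, a route of a letter can reach $\beta_j$ only after it has reached $\beta_{j-1}$.

Every letter $c$ has a route to its vertex in block $d+2c$. This route reaches $\beta_d$, so it first reaches $\beta_0,\beta_1,\dots,\beta_d$ in this order. For each $j\in[d]$, its part up to $\beta_{j-1}$ yields a value $m_j(c)$ in block $j$. By~\eqref{eq:mono}, the letters in the order $\prec$ form a subsequence of $w_j$.
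\end{proof}

Together with~\cite{Dv}, this already proves NP-hardness. For the tight bound we need hard instances with few letters \emph{and} few words. Lower bounds of the form $2^{\Omega(k\log k)}$ are known for several permutation problems~\cite{LMS,KG}, but here we can afford only $O(k)$ constraints. We use a grouping of the input in the spirit of Cygan et al.~\cite{Cy}.

\begin{lemma}\label{lem:eth}
Given a graph $J$ with $\nu\ge2$ vertices and maximum degree $4$, we can construct in polynomial time an instance of \cperm{} with $|\Sigma|+d=O(\nu/\log\nu)$ that is a yes-instance if and only if $J$ is $3$-colorable.
\end{lemma}
\begin{proof}
Let $L=\lceil(\log_6\nu)/10\rceil$ and $q=6^L=O(\nu^{1/10})$. By refining a greedy $5$-coloring, partition $V(J)$ into independent sets $V_1,\dots,V_m$ of size $O(\nu^{2/3})$, with $m=O(\nu^{1/3})$. For all $i<j$, split the edges between $V_i$ and $V_j$ into \emph{packets} of $L$ edges, the last one possibly smaller. There are at most $2\nu/L+m^2=O(\nu/\log\nu)$ packets. A packet $P$ has at least one and at most $q$ proper $3$-colorings of its endpoints. List them as $\varphi^P_0,\dots,\varphi^P_{q-1}$, with repetitions if necessary.

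The alphabet is the disjoint union of \emph{groups} $\Sigma_1,\dots,\Sigma_m$. The group $\Sigma_i$ contains $q-1$ \emph{separators} and two letters $P_i^+,P_i^-$ for each packet $P$ with endpoints in $V_i$. Thus $|\Sigma|=O(\nu/\log\nu)$. Let $\sigma_i$ be a word that lists the separators of $\Sigma_i$. Given a permutation of $\Sigma$, let $\val(a)\in\{0,\dots,q-1\}$ be the number of separators of the group of $a$ that precede $a$. Consider the following conditions.
\begin{itemize}
\item[(C1)] The groups appear one after another in the order $\Sigma_1,\dots,\Sigma_m$, and the separators of $\Sigma_i$ appear in the order $\sigma_i$.
\item[(C2)] For each packet $P$ between $V_i$ and $V_j$ with $i<j$, we have $\val(P_j^+)\le\val(P_i^+)$ and $\val(P_j^-)\le\val(P_i^-)$.
\item[(C3)] In each group, $\val(P_i^+)+\val(P_i^-)=q-1$ for all its packets $P$. Moreover, the colorings $\varphi^P_{\val(P_i^+)}$ of these packets agree on all shared vertices of $V_i$.
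\end{itemize}
Conditions (C2) and (C3) imply $\val(P_i^+)=\val(P_j^+)$, so the selected colorings combine to a proper coloring of $J$. Conversely, a proper coloring of $J$ yields values, and hence a permutation, satisfying (C1)--(C3).

It remains to express the conditions by words. Let $u$ be a word over $\Delta\subseteq\Delta'$, and let $z$ list $\Delta'\setminus\Delta$. To \emph{pad $u$ to $\Delta'$}, insert $z^{|\Delta'|}$ before and after every symbol. A permutation of $\Delta'$ is a subsequence of the padded word if and only if its restriction to $\Delta$ is a subsequence of $u$. We write $\overline u$ for the reverse of $u$.

Let $u_i$ be $\sigma_i$ padded to $\Sigma_i$. The word $w_1=u_1\cdots u_m$ expresses (C1), which we assume from now on.

Consider an inequality $\val(b)\le\val(a)$ from (C2), with $a\in\Sigma_i$ and $b\in\Sigma_j$. Put $\sigma=\sigma_i\sigma_j$ and pad
\[
\sigma\;a\;\overline\sigma^{\,q-1}\;b\;\sigma
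\]
to $\Sigma$. Exactly $q-1-\val(a)+\val(b)$ symbols of $\sigma$ lie between $a$ and $b$ in the permutation, and each copy of $\overline\sigma$ can accommodate exactly one of them. So this word expresses the inequality. In total, (C2) takes $O(\nu/\log\nu)$ words.

Within one group, (C3) constrains $O(\nu^{2/3})$ pairs of letters $a,b$. Each such constraint forbids at most $2q^2$ orderings $\rho$ of the set $\Delta$ that consists of $a$, $b$, and the separators of the group. The word $\overline\rho^{\,|\Delta|-1}$ contains every ordering of $\Delta$ except $\rho$: the ordering $\rho$ needs one copy of $\overline\rho$ per symbol, while any other ordering has two consecutive symbols that fit into one copy. Pad this word to the group. We obtain $O(\nu^{2/3}q^2)=O(\nu^{13/15})$ words per group. Fill up these lists to equal length with copies of $u_i$. For each $r$, concatenate the $r$-th words of $\Sigma_1,\dots,\Sigma_m$. As the groups are disjoint, the resulting $O(\nu^{13/15})$ words express (C3).
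\end{proof}

\begin{theorem}\label{thm:hard}
\mclp{} is NP-complete, even if $G$ is a star together with isolated vertices. Unless ETH fails, it cannot be solved in time $2^{o(|T|\log|T|)}\cdot n^{O(1)}$ on such instances.
\end{theorem}
\begin{proof}
Membership in NP is shown in~\cite{F24}. On graphs with $\nu$ vertices and maximum degree~$4$, \textsc{3-Coloring} is NP-hard~\cite{GJS} and has no $2^{o(\nu)}$-time algorithm under ETH~\cite{Cy}. Lemmas~\ref{lem:eth} and~\ref{lem:red} reduce it in polynomial time to instances with $|T|=O(\nu/\log\nu)$, for which $|T|\log|T|=O(\nu)$.
\end{proof}

\section{\mclp{} is Solvable in Time $2^{O(k\log k)}\cdot n$}\label{sec:alg}

Recall that $k=\vc(G)+t+2$, where $t$ counts the disconnected clusters. We first show that it suffices to find a partial solution, called a skeleton. We then analyze a smallest skeleton and search for it level by level.

We may assume that $G$ becomes connected when every cluster is turned into a clique. Otherwise we solve the components separately and place their solutions side by side. Under this assumption every solution is connected.

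\paragraph{Notation.}
Let $Q$ be a vertex cover with $|Q|\le2\vc(G)$, obtained from a maximal matching. A vertex outside $Q$ is \emph{solitary} if it forms a cluster on its own. All other clusters are \emph{major}. A major cluster meets $Q$ or is disconnected, so there are $O(k)$ of them.

The \emph{degree} of a vertex always refers to $G$. Let $v\notin Q$ have degree $2$, with neighbors $x$ and $y$. As in~\cite{F26}, its \emph{position} is \emph{upper ear} if it lies above both neighbors, \emph{lower ear} if it lies below both, and \emph{transversal} otherwise. We call $v$ \emph{free} if it is solitary or shares its cluster with exactly one of $x,y$. The \emph{color} of $v$ is ``free'' in this case and $T(v)$ otherwise. The \emph{kind} of $v$ consists of its neighborhood, position, and color.

The \emph{type} of a vertex $v\notin Q$ of degree at most $2$ consists of its neighborhood, its cluster (or the label ``solitary''), and, for degree $2$, its position. There are $O(k^3)$ types, and for degree $2$ the type determines the kind.

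\paragraph{The Core.}
The \emph{core} $K$ consists of $Q$, all vertices of degree at least $3$, one vertex of each major cluster, and a lowest and a highest vertex of each type of degree at most $1$.

\begin{lemma}\label{lem:core}
In a yes-instance, $|K|=O(k)$.
\end{lemma}
\begin{proof}
Euler's formula for bipartite planar graphs shows that at most $2|Q|$ vertices outside $Q$ have degree at least $3$. It remains to count the types of degree $1$ with a neighbor $x$ and a major cluster $\mu\ne T(x)$; there are clearly $O(k)$ other types of degree at most $1$. In a solution, delete the solitary vertices and contract edges within clusters as long as this does not merge two vertices of $Q$. The result is a planar graph with $O(k)$ vertices. Every pair $(x,\mu)$ as above gives an edge from $x$ to a vertex of $\mu$, and each edge arises from at most two pairs.
\end{proof}

If this bound is violated, we reject the instance.

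\subsection{Skeletons and Their Normalization}

Let $\Gamma$ be a drawing of $G[X]$, where $K\subseteq X\subseteq V$. The vertices outside $X$ are \emph{missing}; they have degree at most $2$. A \emph{slot} is a pair $a,b\in X\setminus Q$ of the same kind, with neighbors $x,y$, such that the region enclosed by the cycle $xayb$ contains no vertex, and no edge except possibly an augmentation edge $ab$. The slot \emph{spans} the levels strictly between $\ell(a)$ and $\ell(b)$. Slots play the role of the covering edges of~\cite{F26}. We call $\Gamma$ a \emph{skeleton} if the following hold.
\begin{itemize}
\item[(S1)] Every nonempty $\Gamma_\mu$ is connected.
\item[(S2)] No cycle of real edges within a cluster encloses a vertex of another cluster.
\item[(S3)] For every missing transversal there is a slot of its kind. For every level $h$ and every kind of ear, the number of missing ears of this kind on level $h$ is at most the number of slots of this kind that span $h$.
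\end{itemize}

\begin{lemma}\label{lem:skel}
$\mathcal I$ is a yes-instance if and only if it has a skeleton. Every skeleton is connected.
\end{lemma}
\begin{proof}
A solution is a skeleton. Conversely, take a skeleton. We insert the missing vertices one at a time, those of degree $2$ first, and maintain (S1)--(S3).

\emph{Degree $2$.} Let $v$ have neighbors $x,y$. Take a slot $\{a,b\}$ of its kind, spanning $\ell(v)$ if $v$ is an ear, and let $R$ be the enclosed region. If $v$ is free, an edge $ab$ is not needed for (S1) and we delete it.

If $v$ is a transversal, $R$ lies between two monotone paths. Delete $ab$ if present, draw $xvy$ through $R$, and add $av$ and $vb$ unless $v$ is free. If $v$ is, say, an upper ear with $\ell(a)<\ell(v)<\ell(b)$, then $R$ meets level $\ell(v)$ in the interval between the two real edges of $b$. Put $v$ in this interval and route $vx,vy$ along $bx,by$. If $ab$ is present, let $v$ subdivide it. Otherwise add $vb$ unless $v$ is free. In all cases (S1) holds, and the slot $\{a,b\}$ is replaced by the slots $\{a,v\}$ and $\{v,b\}$. This preserves (S3).

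\emph{Degree $1$.} Let $v$ have the neighbor $x$, say below $v$. The core contains a vertex $v'$ of the same type with $\ell(v')\ge\ell(v)$. Put $v$ immediately to the right of the edge $xv'$ and draw $xv$ along this edge. Unless $v$ is solitary, add an edge $vv'$, again along $xv'$. If $\ell(v)=\ell(v')$, this edge is horizontal, and we reattach to $v$ all augmentation edges that leave $v'$ horizontally to the right, or downwards on the right of $xv'$.

\emph{Degree $0$.} By our connectivity assumption, $v$ belongs to a major cluster $\mu$. The core contains a lowest and a highest isolated vertex of $\mu$, so $\Gamma_\mu$ meets level $\ell(v)$. If it does so in a vertex $u$, put $v$ next to $u$ and join them horizontally, subdividing a horizontal edge if one is there. Otherwise put $v$ next to an edge of $\Gamma_\mu$ and join it along this edge to an endpoint.

\emph{Condition (S2).} We first check that no cycle $Z$ of real edges within another cluster encloses $v$. If $v$ is not solitary, $Z$ would also enclose the core vertices of $T(v)$. If $v$ is solitary of degree~$1$, it would enclose the solitary vertex $v'$. If $v$ is solitary of degree~$2$, then $Z$ avoids the free vertex $a$ and would enclose it. One of $a,x,y$ is not in the cluster of $Z$, and this vertex would be enclosed as well. Each case contradicts (S2) before the insertion.

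New cycles of real edges within a cluster arise only if $v$ has degree $2$ and $T(v)=T(x)=T(y)=T(a)$. Such a cycle either is $xvya$, which encloses no vertex, or encloses the same vertices of other clusters as the old cycle obtained by replacing $v$ with $a$.

When all vertices are inserted, repeatedly delete an augmentation edge that lies on a cycle of some $\Gamma_\mu$. The result is a solution. It is connected and no insertion joined two components, so the skeleton was connected.
\end{proof}

For the rest of this subsection, $\Gamma$ is a skeleton that minimizes $|X|$ and, subject to this, the number of augmentation edges. In particular, every augmentation edge is a bridge of its $\Gamma_\mu$. Adding or removing augmentation edges and deleting vertices cannot violate (S2).

\begin{lemma}\label{lem:deg2}
$X$ contains $O(k)$ vertices of degree $2$.
\end{lemma}
\begin{proof}
Consider the plane multigraph on $K$ whose edges are the edges of $G[K]$ and the paths $xvy$ through the vertices $v\in X\setminus K$ of degree $2$. By Proposition~\ref{prop:bundle}, it suffices to show that each bundle has bounded size. A bundle contains at most one edge of $G$. So let $a_1,\dots,a_m$ be the middle vertices of consecutive paths of a bundle between $x$ and $y$, and suppose that $m$ exceeds a large constant. The open region $D_i$ between the paths through $a_i$ and $a_{i+1}$ contains only non-core vertices of degree at most $1$. For $i<j<l$, the cycle $xa_iya_l$ encloses $a_j$. Hence
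\begin{equation}\label{eq:enc}
\text{$\ell(a_j)$ lies strictly between the lowest and the highest level of $x,a_i,y,a_l$.}
\end{equation}

By~\eqref{eq:enc}, the upper ears form a prefix and a suffix of the sequence, and so do the lower ears. If $a_j$ lies in a major cluster that contains neither $x$ nor $y$, its connection to a core vertex of this cluster passes through all earlier or all later $a_i$. So these vertices form a prefix of one color and a suffix of one color. Each remaining $a_j$ is free or has color $T(x)=T(y)$, and the latter are consecutive by (S2). The kind therefore changes $O(1)$ times, and there is a long run of one kind. If it consists of ears, say upper ears, then by~\eqref{eq:enc} their levels first decrease and then increase. Passing to a subrun and reversing it if necessary, we may assume that they strictly increase.

An $x$--$y$ path within one cluster whose interior lies in some $D_i$ uses an augmentation edge. Since such edges are bridges, at most one $D_i$ contains such a path. Choose consecutive vertices $a',a,b,c$ of the run so that neither region next to $b$ is this $D_i$. Delete everything in the region $R$ enclosed by $xayc$. Unless the color is free, draw an edge $ac$ in $R$. This is clearly possible for transversals. For ears, $a$ is enclosed by $xa'yc$ and lies above $a'$, so it lies between the two real edges of $c$. The area between these edges above level $\ell(a)$ belongs to $R$, and we draw $ac$ there.

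To check (S1), consider a path within a cluster that ran through $R$ between two of $x,a,y,c$. If its ends are adjacent on the cycle, a real edge replaces it. If they are $a$ and $c$, they are joined by the new edge, or they are free and have a common neighbor in their cluster. If they are $x$ and $y$, the path passed through $b$; then $a$ is in the same cluster, and $xay$ replaces the path.

Only the slots $\{a,b\}$ and $\{b,c\}$ can have been destroyed, and $\{a,c\}$ is a new slot. For ears, it spans $\ell(b)$ and the two disjoint sets of levels between $a$ and $b$ and between $b$ and $c$. So (S3) holds, and we have a smaller skeleton, a contradiction.
\end{proof}

Let $K_1$ consist of $K$ and the vertices of degree $2$ in $X$. Every vertex of $X\setminus K_1$ has at least two neighbors in its $\Gamma_\mu$, as otherwise we could delete it. It lies on no cycle of $\Gamma_\mu$, as such cycles are real. So the edges within clusters that have an endpoint in $X\setminus K_1$ form a forest with all leaves in $K_1$. Let $K_2$ consist of $K_1$, the neighbors of $K_1$ in this forest, and the branching vertices of the forest. Then $|K_2|=O(k)$.

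The vertices of $X\setminus K_2$ are the inner vertices of $O(k)$ internally disjoint paths of augmentation edges with ends in $K_2$. We call these paths \emph{strands}. An inner vertex of a strand has at most one further edge, its \emph{leg}, which is a real edge to a vertex of $Q$ in another cluster.

In the following proofs we replace subpaths of strands by single edges and delete the bypassed vertices with their legs. The new edges are drawn in faces incident with inner vertices of strands, so no slot is affected. If the new edges are monotone or horizontal, such a \emph{shortcut} yields a smaller skeleton and is therefore impossible.

An inner vertex $v$ of a strand is a \emph{peak} if both its neighbors $u,w$ on the strand lie strictly below it. Its \emph{wedge} is the set of points that lie strictly between $vu$ and $vw$ and have height in $[\max\{\ell(u),\ell(w)\},\ell(v))$. If the wedge contains vertices, we fix a highest one and call it the \emph{blocker} $b(v)$. Let $U(v)$ be the part of the wedge strictly above $b(v)$. It contains no vertex. It meets no edge except possibly the leg of $v$, because any other edge would have its upper end in $U(v)$. \emph{Valleys} and their wedges and blockers are defined symmetrically.

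\begin{lemma}\label{lem:local}
\begin{itemize}
\item[(a)] Every inner vertex $v$ of a strand is a peak or a valley and has a blocker.
\item[(b)] The blocker $b(v)$ does not lie on the strand of $v$.
\item[(c)] Every vertex is the blocker of at most one peak and at most one valley.
\item[(d)] Along a strand, the levels of the peaks first increase and then decrease (weakly), and the levels of the valleys first decrease and then increase.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Delete the leg of $v$, if any. If a strand edge at $v$ is horizontal, we can contract it. If one strand edge goes up and the other down, we can merge them. Both are shortcuts. So let $v$ be, say, a peak with neighbors $u,w$, where $\ell(u)\ge\ell(w)$, and suppose that its wedge contains no vertex. Then the wedge meets no edge either; a horizontal edge $uw$ is excluded because $uv$ is a bridge. Hence $u$ and the point of $vw$ at height $\ell(u)$ are consecutive on this level, and we can shortcut from $u$ to $w$.

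(b) Otherwise an edge from $v$ to $b(v)$ through $U(v)$ is a shortcut, as $b(v)$ is not a neighbor of $v$ on the strand.

(c) Let $v,v'$ be peaks with the same blocker. Slightly above the blocker, $U(v)$ and $U(v')$ are overlapping intervals. Neither contains a strand edge, so they are bounded by the same two edges. Thus $v=v'$.

(d) Suppose that a strand has consecutive vertices $u,v,w,z$, where $v$ is a peak, $w$ is a valley, and $\ell(u)\le\ell(w)<\ell(v)\le\ell(z)$. We straighten this subpath, as in the untangling lemma of Br\"uckner and Rutter~\cite{BR}. Delete the legs of $v$ and $w$. The graph stays connected, since the end in $Q$ of a leg is also adjacent to a core vertex of the strand's cluster. Lower $v$ and raise $w$ slightly. The subpath is now a curve whose interior lies strictly between levels $\ell(u)$ and $\ell(z)$. It splits this strip into a left and a right part.

On each level inside the strip, rearrange the vertices and edge crossings: first those of the left part, then one crossing for a new edge $uz$, then those of the right part, keeping the order within each part. Within the strip, every other edge stays in one part, so the new orders describe a crossing-free drawing. The rotation system is unchanged. So is the order on the lowest level, and hence the outer face. We therefore have the same plane embedding, and (S2) and the slots are preserved. This is a smaller skeleton, a contradiction.

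Now let $v_0,\dots,v_m$ be a strand and let $d_i=|\ell(v_i)-\ell(v_{i-1})|$. We have shown that $d_i>\min\{d_{i-1},d_{i+1}\}$ for $1<i<m$. So the $d_i$ first increase and then decrease. The claim follows, since $\ell(v_{i+1})-\ell(v_{i-1})$ equals $d_{i+1}-d_i$ if $v_i$ is a valley and $d_i-d_{i+1}$ if $v_i$ is a peak.
\end{proof}

\begin{lemma}\label{lem:legs}
There are $O(k)$ legs.
\end{lemma}
\begin{proof}
Contract the inner vertices of each strand into one vertex. The resulting multigraph has $O(k)$ bundles by Proposition~\ref{prop:bundle}. A bundle that contains a leg contains only legs, since the end edges of a strand stay within its cluster. These legs join a vertex $x$ to vertices $t_1,\dots,t_m$ that appear in this order on one strand. Suppose $m\ge2$. The legs $xt_1$ and $xt_m$ and the subpath $P$ of the strand from $t_1$ to $t_m$ enclose a region $R$ without vertices.

Each inner vertex $v$ of $P$ is a local extremum of the boundary of $R$. If it is convex, that is, its wedge opens into $R$, then $U(v)\subseteq R$. So $b(v)$ lies on the boundary of $R$, and $b(v)=x$ by Lemma~\ref{lem:local}(b). By Lemma~\ref{lem:local}(c), at most two inner vertices of $P$ are convex. Counting $x,t_1,t_m$ as well, the boundary has at most five convex extrema. A simple closed curve made of strictly monotone arcs has exactly two more convex than reflex extrema, as its direction turns by $2\pi$. So there are at most three reflex extrema, and $m\le7$.
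\end{proof}

The set $F$ of \emph{features} consists of $K_2$, the endpoints of the legs, and the leftmost vertex on the lowest level of $\Gamma$. We have $|F|=O(k)$. All other vertices of $X$ are isolated in $G$; we call them \emph{turns}. Suppressing the turns yields a simple connected plane graph $H_\Gamma$ on $F$. Let $\theta=O(k)$ be its number of edges. A \emph{thread} is a path of $\Gamma$ that corresponds to an edge of $H_\Gamma$ and contains a turn.

If a turn $v$ is a peak, then $U(v)$ meets no edge. So $b(v)$ has no upward edge, and it is a feature or another peak. By Lemma~\ref{lem:local}(c), the turns that are peaks split into at most $|F|$ \emph{chains} $a_1,\dots,a_N$, where $b(a_{i+1})=a_i$ and $b(a_1)\in F$. The same holds for valleys. The levels along a chain are strictly monotone, so every level contains at most $3|F|$ vertices of $\Gamma$.

\begin{lemma}\label{lem:chain}
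Every chain has $O(k^2)$ vertices. Hence $\Gamma$ has $O(k^3)$ vertices and edges.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_N$ be a chain, say of peaks. Draw a monotone curve $\gamma$ that starts slightly below $a_1$, between its two edges, and runs through $a_1,\dots,a_N$ inside the regions $U(a_i)$. It meets $\Gamma$ only in the $a_i$. Each $a_i$ has an edge $L_i$ on the left of $\gamma$ and an edge $R_i$ on the right. We call these its \emph{ports}.

From a port, follow the thread until it reaches another port or a feature. This defines a partial matching of the ports, with at most $2\theta$ ports unmatched. The arcs of the matching are disjoint curves that avoid $\gamma$, so the matching is non-crossing in the order $L_1,\dots,L_N,R_N,\dots,R_1$. No arc joins $L_i$ to $R_i$, since threads are paths. No arc joins $a_i$ to $a_{i+1}$, by Lemma~\ref{lem:local}(b). So there are no short arcs, and by Proposition~\ref{prop:rainbow} the matching consists of at most $4\theta$ rainbows. After splitting them, we have at most $8\theta$ rainbows, each consisting only of left--left, only of right--right, or only of left--right arcs. We show that each has at most $2\theta$ arcs.

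An arc between $a_p$ and $a_{p'}$ \emph{jumps over} $i$ if $p\le i<p'$. By Lemma~\ref{lem:local}(d), at most two arcs of each thread jump over a given $i$. So at most $2\theta$ arcs do. All arcs of a left--left or right--right rainbow jump over a common index, which settles these cases.

A left--right rainbow joins $L_{i+j}$ to $R_{i+j+\delta}$ for $0\le j<r$, where by symmetry $\delta>0$. If $r\le\delta$, all its arcs jump over $i+\delta-1$, and we are done. Otherwise delete the $\delta$ arcs with $j<\delta$. This clears the left side of $\gamma$ at $a_i,\dots,a_{i+\delta-1}$ and the right side at $a_{i+\delta},\dots,a_{i+2\delta-1}$. For each $j<\delta$, draw a monotone edge that leaves $a_{i+j}$ upwards on the left of $\gamma$, crosses $\gamma$ between $a_{i+\delta-1}$ and $a_{i+\delta}$, and continues on the right of $\gamma$ to $a_{i+j+\delta}$. Drawn close to $\gamma$ and ordered from left to right by increasing $j$, these edges cross nothing. Every deleted arc contained a valley, so they are shortcuts, a contradiction.
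\end{proof}

\subsection{Blueprints and the Sweep}

The \emph{word} of $\Gamma$ at a horizontal line between two consecutive levels lists its crossings with $\Gamma$ from left to right. Each crossing is labeled with the corresponding edge of $H_\Gamma$. Such a word can be long, but it has a short description.

Let $C$ be a sufficiently large absolute constant. A word of length $N\le Ck^3$ is \emph{compact} if there are at most $Ck$ rainbows on $[N]$, which may cross or overlap each other, and at most $Ck$ marked positions with two properties. The ends of each arc carry the same symbol, and every position is connected to a marked position by a sequence of arcs. Over an alphabet of size $O(k)$, a compact word is determined by $O(k)$ integers of size $O(k^3)$. So all compact words can be listed in time $2^{O(k\log k)}$.

\begin{lemma}\label{lem:compact}
Every word of the minimal skeleton $\Gamma$ is compact.
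\end{lemma}
\begin{proof}
Let $\lambda$ be the line. The word has length $O(k^3)$ by Lemma~\ref{lem:chain}. From each crossing, follow the edge of $H_\Gamma$ downwards until it returns to $\lambda$ or reaches a feature. This defines a non-crossing partial matching with at most $2\theta$ unmatched positions. Going upwards defines a second one. Mark the positions that are unmatched in either matching. Matched positions have equal labels. Following an edge of $H_\Gamma$ towards one of its ends connects every position to a marked one. By Proposition~\ref{prop:rainbow}, it remains to show that there are $O(k)$ short arcs, say below $\lambda$.

A short arc and the segment of $\lambda$ between its ends enclose a region $R$. The segment is not crossed, all vertices of the arc are turns, and $\Gamma$ is connected. So $R$ contains no vertex. A lowest vertex $v$ of the arc is a valley whose wedge opens into $R$. If $b(v)$ were below $\lambda$, then $U(v)\subseteq R$, and $b(v)$ would lie on the arc, contrary to Lemma~\ref{lem:local}(b). So $\lambda$ separates $v$ from $b(v)$. This happens for at most one vertex of each chain. Hence there are at most $|F|$ short arcs below $\lambda$.
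\end{proof}

A \emph{blueprint} is a simple connected plane graph $H$, with a designated outer face and at most $Ck$ vertices, of the following form. It contains the vertices of $K$, and each other vertex is labeled with a type. Its real edges are those of $G[K]$ and those prescribed by the types. Each other edge is an augmentation edge within a major cluster and is marked \emph{stiff} or \emph{flexible}. Finally, $H$ satisfies (S1) and (S2), where each vertex labeled solitary is a cluster of its own. The slots of $H$ are defined as before, except that an edge $ab$ inside a slot must be stiff.

Unlike those of~\cite{F26}, our blueprints contain neither turns nor an order of the levels. There are $2^{O(k\log k)}$ of them, and they can be listed within this time. The graph $H_\Gamma$ is a blueprint if we mark exactly the threads as flexible.

\begin{lemma}\label{lem:dp}
There is an algorithm that, given a blueprint $H$, runs in time $2^{O(k\log k)}\cdot n$ and accepts only if $\mathcal I$ has a skeleton. It accepts if $H=H_\Gamma$ for a minimal skeleton $\Gamma$.
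\end{lemma}
\begin{proof}
We describe a level by a \emph{row}, which is a left-to-right sequence of entries of three sorts.
\begin{itemize}
\item A \emph{crossing} is labeled with an edge of $H$.
\item A \emph{turn} is labeled with a flexible edge $e$. It has two ends labeled $e$, which both point down or both point up.
\item A \emph{vertex of $H$} has one end for each incident edge. In accordance with its rotation, the ends are divided into those pointing down, at most one pointing left, those pointing up, and at most one pointing right.
\end{itemize}
Horizontal ends must come in pairs that face each other at consecutive entries and are labeled with the same augmentation edge. A row has at most $Ck$ entries that are not crossings. The labels of the crossings and downward ends form its \emph{lower word}. Those of the crossings and upward ends form its \emph{upper word}.

A \emph{state} is a pair $(S,w)$, where $S\subseteq V(H)$ is the set of vertices placed so far and $w$ is a compact word over $E(H)$. A row with lower word $w$ is \emph{admissible} for this state on level $h$ if the following hold.
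\begin{itemize}
\item[(A1)] Its vertices of $H$ are distinct and not in $S$. The core vertices among them are exactly the core vertices of level $h$.
\item[(A2)] For each type, the row uses at most as many non-core vertices of this type as $G$ has on level $h$. A turn counts as an isolated vertex of the cluster of its edge.
\item[(A3)] The vertices of degree $2$ on level $h$ that remain unused satisfy (S3) for the slots of $H$. Here a slot spans $h$ if one of its vertices is in $S$ and the other is neither in $S$ nor in the row.
\item[(A4)] If $S=\emptyset$ and the row is nonempty, then its first entry is a vertex of $H$ whose downward-facing angle belongs to the outer face of $H$.
\end{itemize}
If its upper word $w'$ is compact, an admissible row leads to the state $(S',w')$, where $S'$ consists of $S$ and the vertices of $H$ in the row. We start with $S=\emptyset$ and the empty word, and compute the reachable states level by level. We accept if we reach $S=V(H)$ with the empty word after the last level.

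There are $2^{O(k\log k)}$ states. Given its lower word, a row is specified by $O(\log k)$ bits for each entry that is not a crossing, so there are $2^{O(k\log k)}$ rows per state. Once the vertices have been counted by level and type, admissibility can be tested in time $k^{O(1)}$. This gives the running time.

If $H=H_\Gamma$, the rows of $\Gamma$ form an accepting run. Indeed, each has at most $3|F|$ vertices, they satisfy (A1)--(A4), and their words are compact by Lemma~\ref{lem:compact}.

Conversely, stack the rows of an accepting run and join equal words by parallel segments. The result has no crossings. For each edge $e$ of $H$, the pieces labeled $e$ form one path between the endpoints of $e$, and possibly some closed curves. Discard the closed curves. What remains is a subdivision of $H$ in which only flexible edges are subdivided. It has the rotation system of $H$ and, by (A4), its outer face. As $H$ is connected, it has the plane embedding of $H$. By (A1) and (A2), its vertices can be identified with distinct vertices of $G$ of the right types and levels, including all of $K$. Conditions (S1) and (S2) carry over from $H$, since each turn is connected within its cluster to a vertex of $H$. Condition (S3) follows from (A3). So we have a skeleton.
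\end{proof}

\begin{theorem}\label{thm:alg}
\mclp{} can be solved in time $2^{O(k\log k)}\cdot n$, where $k=\vc(G)+t+2$ and $t$ is the number of clusters that induce a disconnected subgraph of $G$. Unless ETH fails, it cannot be solved in time $2^{o(k\log k)}\cdot n^{O(1)}$, even if $\vc(G)=1$.
\end{theorem}
\begin{proof}
We compute $Q$, the types, and the core in linear time by bucket sorting. The algorithm does not need the exact value of $k$: it can use $|Q|$ plus the number of major clusters plus $2$, which is $O(k)$ and suffices for all bounds above. We apply Lemma~\ref{lem:dp} to every blueprint and answer yes if one is accepted. This is correct by Lemmas~\ref{lem:core}, \ref{lem:skel}, and~\ref{lem:dp}. The lower bound follows from Theorem~\ref{thm:hard}, whose instances have $k\le|T|+3$.
\end{proof}

\section{Conclusion}

The vertex cover number alone does not make \mclp{} tractable, since the problem is NP-complete as soon as this number is positive. Together with the number of disconnected clusters it does, and under ETH the optimal dependence on the combined parameter is $2^{\Theta(k\log k)}$.

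Two finer questions remain. Our reduction needs isolated vertices as turning points, and we do not know whether \mclp{} is FPT in $\vc(G)$ on graphs without them. Moreover, our lower bound is driven by the number of clusters. It leaves room for a running time of $2^{O(\vc(G))}n^{O(1)}$ when that number is constant.

\end{document}
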